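\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hs}{\hat{\sigma}}
\newcommand{\ts}{\tilde{\sigma}}

\begin{document}

\title{Stability of necrotic tumors without the Nash--Moser theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of two theorems of Cui on a free boundary model of necrotic tumor growth. The first says that, near a ball, the boundary of the necrotic core is smooth and depends smoothly on the tumor surface. The second says that the radial stationary solution is asymptotically stable modulo translations above a threshold value of the surface tension, and unstable below it. The original proof uses the Nash--Moser theorem. We take as unknown the displacement of the level surfaces of the nutrient, weighted by the derivative of the radial profile. Then no derivative is lost, and the linearized problem is the Dirichlet problem for $1-\Delta$ in a spherical shell, so the ordinary implicit function theorem applies. A formula for the pressure removes the transmission problem at the core, and a second use of the implicit function theorem gives global existence, convergence and the stable manifold together.
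\end{abstract}

\section{Introduction}

A tumor fed through its surface cannot keep its central cells alive once it is large, and a core of dead cells forms. Free boundary models of this process go back to Greenspan \cite{Gr} and to Byrne and Chaplain \cite{BC}. We consider the following one:
\begin{equation}\label{model}
\left\{
\begin{array}{ll}
\Delta\sigma=f(\sigma),\quad -\Delta p=g(\sigma)&\mbox{in }\Omega(t),\ t>0,\\
\sigma=1,\quad p=\gamma\kappa,\quad V_n=-\partial_np\quad&\mbox{on }\partial\Omega(t),\ t>0,\\
\Omega(0)=\Omega_0.&
\end{array}\right.
\end{equation}
The tumor is $\Omega(t)\subseteq\R^3$, with nutrient concentration $\sigma$ and pressure $p$. Its surface has outward normal velocity $V_n$, mean curvature $\kappa$ (equal to $1/R$ on a sphere of radius $R$) and surface tension coefficient $\gamma>0$. With $H$ the indicator function of $(0,\infty)$,
\[
f(\sigma)=\sigma H(\sigma-\hs),\qquad g(\sigma)=\mu(\sigma-\ts)H(\sigma-\hs)-\nu,
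\]
where $\mu,\nu>0$, $0<\hs<1$ and $\ts=\hs-\nu/\mu>0$. The necrotic core is the interior of $\{\sigma=\hs\}$. Its boundary is a second free surface, determined at each instant by an obstacle problem.

The radial case was settled in \cite{Cui06}, and non-radial perturbations were treated by Cui in \cite{Cui19}. The main obstruction is that $\nabla\sigma$ vanishes on the boundary of the core, so that the usual linearization loses a derivative. Cui overcame this with the Nash--Moser theorem, as Schaeffer \cite{Sch} had done for the classical obstacle problem; Wu \cite{Wu} followed the same route for flat tumors. Serfaty and Serra \cite{SS} proved that the free boundary of the classical obstacle problem is twice differentiable in a parameter, using layer potentials and the regularity theory of free boundaries. For Schiffer-type problems, Fall, Minlend and Weth \cite{FMW} avoided a similar loss by means of specially built anisotropic spaces; see also \cite{EFRS}. Our purpose is to prove both theorems of \cite{Cui19} with standard Schauder and semigroup theory only.

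To state them we recall the radial solutions from \cite{Cui06}. Write $x=r\omega$ with $r=|x|$, $\omega\in\Sp$, and define $R^*>0$ by $\sinh R^*=R^*/\hs$. For $R>R^*$ there is a unique $K\in(0,R)$ for which
\[
U(r)=\hs\,[\sinh(r-K)+K\cosh(r-K)]/r
\]
satisfies $U(R)=1$. We have $\Delta U=U$, $U(K)=\hs$, $U'(K)=0$, and $U'>0$ on $(K,R]$. There is exactly one radius $R_s$ such that $\Omega_s=B(0,R_s)$ is stationary for \eqref{model}. It is independent of $\gamma$, and $R_s>R^*$.

Given $R>R^*$ and functions $\rho,\eta$ on $\Sp$, put
\[
\Omega_\rho=\{r<R(1+\rho(\omega))\},\qquad B_\eta=\{r<K(1+\eta(\omega))\},
\]
\[
S_\rho=\partial\Omega_\rho,\qquad \Gamma_\eta=\partial B_\eta,\qquad D_{\rho,\eta}=\Omega_\rho\setminus\overline B_\eta,\qquad D=D_{0,0}.
\]
The core of $\Omega_\rho$ is found by solving
\begin{equation}\label{over}
\Delta\sigma=\sigma\ \mbox{ in }D_{\rho,\eta},\qquad \sigma=1\ \mbox{ on }S_\rho,\qquad \sigma=\hs,\ \ \partial_r\sigma=0\ \mbox{ on }\Gamma_\eta.
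\end{equation}
A solution is a pair with $\eta\in C^1(\Sp)$, $0<K(1+\eta)<R(1+\rho)$ and $\sigma\in C^1(\overline D_{\rho,\eta})\cap C^2(D_{\rho,\eta})$. Fix an integer $m\geqslant2$ and $0<\alpha<1$.

\begin{theorem}[\cite{Cui19}]\label{T1}
Let $R>R^*$. There is $\delta>0$ such that \eqref{over} has exactly one solution $(\sigma,\eta)$ for each $\rho$ in $O_\delta=\{\|\rho\|_{C^{m+\alpha}(\Sp)}<\delta\}$. It satisfies
\[
\eta\in C^\infty(\Sp),\qquad \sigma\in C^{m+\alpha}(\overline D_{\rho,\eta})\cap C^\infty(\overline D_{\rho,\eta}\setminus S_\rho),
\]
and $\rho\mapsto\eta$ is a smooth map from $O_\delta$ to the Fr\'echet space $C^\infty(\Sp)$.
\end{theorem}

For non-integer $\ell>0$, the little H\"older space $\dot C^\ell$ is the closure of $C^\infty$ in $C^\ell$. Let $\mathfrak M_0$ be the Banach manifold of domains that are $\dot C^{m+3+\alpha}$-diffeomorphic to a ball \cite{Cui20}. We need only two facts about it: the maps $\rho\mapsto z+\Omega_\rho$, for small $\rho\in\dot C^{m+3+\alpha}(\Sp)$, are local parametrizations, and the action $(z,\Omega)\mapsto z+\Omega$ of $\R^3$ is continuous. Since $\sigma$ and $p$ are determined by the domain, we regard \eqref{model} as an equation for $\Omega(t)$. Let $\mathcal M_c$ be the set of all balls of radius $R_s$.

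\begin{theorem}[\cite{Cui19}]\label{T2}
There is $\gamma^*>0$ with the following properties. If $\gamma>\gamma^*$, there are a neighborhood $\mathcal O$ of $\mathcal M_c$ in $\mathfrak M_0$ and a submanifold $\mathcal M_s\subseteq\mathcal O$ of codimension $3$ through $\Omega_s$ such that, for every $\Omega_0\in\mathcal O$:
\begin{enumerate}
\item[(1)] Problem \eqref{model} has a unique solution $\Omega\in C([0,\infty),\mathfrak M_0)\cap C^1((0,\infty),\mathfrak M_0)$.
\item[(2)] $\Omega(t)\to\Omega_s$ as $t\to\infty$ if and only if $\Omega_0\in\mathcal M_s$.
\item[(3)] $\Omega_0=x_0+\Omega_0'$ for unique $x_0\in\R^3$ and $\Omega_0'\in\mathcal M_s$, and $\Omega(t)\to B(x_0,R_s)$.
\end{enumerate}
The convergence is exponential: $\Omega(t)=x_0+\Omega_{\rho(t)}$ (with $R=R_s$), where $\|\rho(t)\|_{C^{m+3+\alpha}}\leqslant Ce^{-\beta t}$ and $C,\beta>0$ do not depend on $\Omega_0$. If $0<\gamma<\gamma^*$, then $\Omega_s$ is unstable.
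\end{theorem}

{\em Remark 1}. The proof differs from that of \cite{Cui19} in three places. First, we seek $\sigma$ in the form $\sigma((1+h(x))x)=U(|x|)$ and measure $h$ by the Schauder norm of $rU'h$. This replaces the Nash--Moser theorem, the tame estimates and the inversion of the linearization on a whole neighborhood by one Dirichlet problem in $D$. Second, we write the pressure in terms of $\sigma$, a harmonic function and the Newtonian potential of the core. This removes the transmission problem from both the smoothness proof and the spectral computation. Third, one application of the implicit function theorem replaces the stability theory for invariant equations on Banach manifolds.

\medskip
{\em Remark 2}. Several ingredients are known in other settings. Hodograph transformations are classical in free boundary regularity \cite{KN}, and versions adapted to a degenerate one-dimensional profile are used for that purpose in \cite{AKS,CT,Za}. Here we use one to construct the solution, and the point is the choice of norm. Obtaining regularity from artificial parameters is Angenent's trick \cite{An}; see also \cite{KRS}. The argument in Section 3 is of Lyapunov--Perron type; general results on convergence to a manifold of equilibria are in \cite{PSZ,PSW}. The threshold $\gamma^*$, and the idea of ordering the modes by the maximum principle, are from \cite{Cui19}, but no result of that paper is used.

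\medskip
Section 2 contains the proof of Theorem \ref{T1} and the smoothness of the boundary velocity. Section 3 contains the proof of Theorem \ref{T2}.

\section{The proof of Theorem \ref{T1}}

In this section $R>R^*$ is fixed and $\ell=m+\alpha$, so that $\ell$ is an arbitrary non-integer number greater than $2$.

\subsection{A hodograph transformation}

Let $d(r)=rU'(r)$. This function is smooth on $[K,R]$ and positive on $(K,R]$, with $d(K)=0$ and $d'(K)=K\hs>0$. Also $\nabla U=d\,x/r^2$. We work in the Banach space
\[
Z=\{h=\varphi/d:\ \varphi\in C^\ell(\overline D),\ \varphi=0\mbox{ on }\Gamma_0\},\qquad \|h\|_Z=\|\varphi\|_{C^\ell(\overline D)}.
\]
Away from $\Gamma_0$ this is just the $C^\ell$ norm of $h$. Up to $\Gamma_0$ we have the following.

\begin{lemma}\label{LZ}
For $h=\varphi/d\in Z$ we have $h=\partial_r\varphi/(K\hs)$ on $\Gamma_0$, and
\[
\|h\|_{C^{\ell-1}(\overline D)}+\|d\,\nabla^2h\|_{C^{\ell-2}(\overline D)}\leqslant C\|h\|_Z.
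\]
\end{lemma}

\begin{proof}
The function $(r-K)/d(r)$ is smooth on $[K,R]$, and
\[
h(r\omega)=\frac{r-K}{d(r)}\int_0^1(\partial_r\varphi)\big((K+\tau(r-K))\omega\big)\,d\tau.
\]
This gives the boundary value and the bound for $h$. The other bound follows from
$d\,\partial_{ij}h=\partial_{ij}\varphi-\partial_id\,\partial_jh-\partial_jd\,\partial_ih-h\,\partial_{ij}d$.
\end{proof}

We shall carry along a skew-symmetric $3\times3$ matrix $A$. It plays no role in existence, but will give the smoothness of the free boundary. Put
\[
\Theta_A(x)=\exp\Big(\frac{R-r}{R-K}A\Big)x,\qquad \Phi_{h,A}(x)=(1+h(x))\,\Theta_A(x),\qquad x\in\overline D.
\]
The diffeomorphism $\Theta_A$ of $\overline D$ preserves $r$. It is the identity on $S_0$ and the rotation $e^A$ on $\Gamma_0$. Composition with $\Theta_A$ is bounded on $Z$, uniformly for $|A|\leqslant1$, and
\begin{equation}\label{twist}
\Phi_{h\circ\Theta_A,A}=\Phi_{h,0}\circ\Theta_A.
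\end{equation}
If $h$ is small in $Z$, it is small in $C^1$, so $r\mapsto r(1+h(r\omega))$ has positive derivative. Hence $\Phi_{h,0}$ is a $C^1$-diffeomorphism of $\overline D$ onto $\overline D_{\rho,\eta}$, where $\rho(\omega)=h(R\omega)$ and $\eta(\omega)=h(K\omega)$. It is of class $C^\ell$ off $\Gamma_0$. By \eqref{twist}, $\Phi=\Phi_{h,A}$ is such a diffeomorphism onto its image for all small $(h,A)$. Define
\begin{equation}\label{defE}
\sigma=U\circ\Phi^{-1},\qquad E(h,A)=(\Delta\sigma-\sigma)\circ\Phi\quad\mbox{in }D.
\end{equation}

\begin{lemma}\label{LE}
The map $E$ is smooth from a neighborhood of $(0,0)$ in $Z\times\mathfrak{so}(3)$ to $C^{\ell-2}(\overline D)$. Moreover $E(0,0)=0$, and
\begin{equation}\label{DE}
\partial_hE(0,0)h=(1-\Delta)\varphi\qquad\mbox{for }h=\varphi/d\in Z.
\end{equation}
\end{lemma}

\begin{proof}
Let $J$ be the Jacobian matrix of $\Phi$ and $M=J^{-1}$. The chain rule gives
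\begin{equation}\label{grad}
(\partial_j\sigma)\circ\Phi=\sum_iM_{ij}\,\partial_iU.
\end{equation}
Differentiate once more, using $\partial_kM=-M(\partial_kJ)M$ and $\partial_iU=d\,x_i/r^2$:
\begin{equation}\label{formE}
E(h,A)=\sum_{i,j,k}M_{kj}\Big(M_{ij}\,\partial_{ik}U-\frac{x_i}{r^2}\big[M\,(d\,\partial_kJ)\,M\big]_{ij}\Big)-U.
\end{equation}
Thus second derivatives of $h$ occur only with the factor $d$. The entries of $J$ and $d\,\partial_kJ$ are affine functions of $h$, $\nabla h$, $d\,\nabla^2h$, with coefficients smooth in $(A,x)$. By Lemma \ref{LZ} they are smooth functions of $(h,A)$ with values in the Banach algebra $C^{\ell-2}(\overline D)$. Since $J$ is close to the identity, the same holds for $M$, and hence for $E$.

By \eqref{formE}, $\partial_hE(0,0)$ is a differential operator of second order in $D$, so it suffices to check \eqref{DE} for smooth $h$. Let $\sigma_\varepsilon=U\circ\Phi_{\varepsilon h,0}^{-1}$. Differentiating $\sigma_\varepsilon((1+\varepsilon h)x)=U$ gives $\partial_\varepsilon\sigma_\varepsilon|_{\varepsilon=0}=-h\,x\cdot\nabla U=-\varphi$. Since $\Delta U-U$ vanishes identically, the variation of the outer $\Phi$ in \eqref{defE} contributes nothing, and \eqref{DE} follows.
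\end{proof}

\subsection{Existence, smoothness and uniqueness}

\begin{proof}[Proof of Theorem \ref{T1}]
{\em Step 1: existence.} Consider the equations
\begin{equation}\label{IFT}
E(h,A)=0,\qquad h(R\,\cdot)=\rho
\end{equation}
for $h\in Z$, with parameters $(\rho,A)$. Their linearization at $0$ is
\[
\varphi/d\ \longmapsto\ \big((1-\Delta)\varphi,\ \varphi(R\,\cdot)/d(R)\big).
\]
This is an isomorphism of $Z$ onto $C^{\ell-2}(\overline D)\times C^\ell(\Sp)$, by Schauder theory for the Dirichlet problem \cite[Theorems 6.14 and 6.19]{GT}. By the implicit function theorem there are $\varepsilon,\delta>0$ such that, for $\rho\in O_\delta$ and $|A|<\delta$, \eqref{IFT} has a unique solution $h_{\rho,A}$ with $\|h_{\rho,A}\|_Z<\varepsilon$. It depends smoothly on $(\rho,A)$, and $h_{0,0}=0$.

Put $h=h_{\rho,0}$, $\eta_\rho(\omega)=h(K\omega)$ and $\sigma=U\circ\Phi_{h,0}^{-1}$. Then $(\sigma,\eta_\rho)$ solves \eqref{over}. Indeed, the equation is $E(h,0)=0$, the boundary values are those of $U$, and $\nabla\sigma=0$ on the inner boundary by \eqref{grad}. By construction $\sigma>\hs$ in $D_{\rho,\eta_\rho}$.

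{\em Step 2: smoothness.} Since $U\circ\Theta_A=U$, \eqref{twist} gives $E(h\circ\Theta_A,A)=E(h,0)\circ\Theta_A$. So $h_{\rho,0}\circ\Theta_A$ solves \eqref{IFT}. After decreasing $\delta$ its norm is less than $\varepsilon$, and it therefore equals $h_{\rho,A}$. On $\Gamma_0$ this reads
\[
\eta_\rho(e^A\omega_0)=h_{\rho,A}(K\omega_0),\qquad\omega_0\in\Sp.
\]
For fixed $\omega_0$ the right side is smooth in $(\rho,A)$, and $A\mapsto e^A\omega_0$ is a submersion at $A=0$. Hence $(\rho,\omega)\mapsto\eta_\rho(\omega)$ is smooth on $O_\delta\times\Sp$. By Taylor's formula and the compactness of $\Sp$, the map $\rho\mapsto\eta_\rho$ is then smooth into every $C^j(\Sp)$, that is, into $C^\infty(\Sp)$.

From now on write $\eta=\eta_\rho$. The function $\sigma$ is $C^\ell$ off $\Gamma_\eta$ because $\Phi_{h,0}$ is $C^\ell$ off $\Gamma_0$. It solves $\Delta\sigma=\sigma$ and is constant on the smooth surface $\Gamma_\eta$. By local elliptic regularity \cite[Section 6.4]{GT}, it is $C^\infty$ in $D_{\rho,\eta}\cup\Gamma_\eta$.

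{\em Step 3: uniqueness.} Let $(\sigma^\sharp,\eta^\sharp)$ be any solution of \eqref{over}, and extend $\sigma$ and $\sigma^\sharp$ by $\hs$ to their cores $B=B_\eta$ and $B^\sharp=B_{\eta^\sharp}$. The boundary conditions force the full gradient to vanish on the inner boundary. So the extensions are $C^1$, and $z=\sigma^\sharp-\sigma$ is a weak solution of
\begin{equation}\label{z}
-\Delta z+z=\hs(\one_{B^\sharp}-\one_B)\ \mbox{ in }\Omega_\rho,\qquad z=0\ \mbox{ on }S_\rho.
\end{equation}
Where $z>0$ we have $\sigma^\sharp>\hs$, so the right side is nonpositive there. Testing with $z^+$ gives $z\leqslant0$, and in particular $\sigma^\sharp\leqslant\hs=\sigma^\sharp(0)$ in $B$. The maximum principle in $D_{\rho,\eta^\sharp}$ gives $\sigma^\sharp\geqslant0$, so $\sigma^\sharp$ is subharmonic in $\Omega_\rho$. By the strong maximum principle, $\sigma^\sharp\equiv\hs$ in $B$. Hence $B$ does not meet $D_{\rho,\eta^\sharp}$, where $\Delta\sigma^\sharp=\sigma^\sharp$. The right side of \eqref{z} is thus nonnegative almost everywhere, and $z\geqslant0$. So $z=0$ and $B^\sharp=B$.
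\end{proof}

\subsection{Smoothness of the boundary velocity}

Extended by $\hs$ to $B_\eta$, the function $\sigma$ belongs to $W^{2,\infty}(\Omega_\rho)$ and solves $\Delta\sigma=f(\sigma)$ with $\sigma=1$ on $S_\rho$. As $f$ is nondecreasing, it is the only strong solution. So it is the nutrient concentration in \eqref{model}. Checking the shell and the core separately, and using $\nu=\mu(\hs-\ts)$, we find
\[
g(\sigma)=\mu\Delta\sigma-\mu\hs+\mu\ts\one_{B_\eta}.
\]
Consequently the pressure is
\begin{equation}\label{pressure}
p=P+q,\qquad P=-\mu\sigma+\frac{\mu\hs}{6}r^2+\mu\ts\Psi,
\end{equation}
where $q$ is harmonic in $\Omega_\rho$ and $\Psi$ is the Newtonian potential of the core:
\begin{equation}\label{Psi}
\Psi(x)=\int_{\Sp}\int_0^{K(1+\eta(\omega'))}\frac{\tau^2\,d\tau\,d\omega'}{4\pi|x-\tau\omega'|}.
\end{equation}

For a function $u$ on $S_\rho$ write $u^\rho(\omega)=u(R(1+\rho(\omega))\omega)$. Let $\bfn_\rho=\omega-\nabla_\omega\rho/(1+\rho)$, the normal to $S_\rho$ with radial component $1$. Define the Dirichlet--Neumann operator by $\Lambda_\rho(u^\rho)=\bfn_\rho\cdot(\nabla u)^\rho$ for $u$ harmonic in $\Omega_\rho$. The law $V_n=-\partial_np$ for $\Omega(t)=\Omega_{\rho(t)}$ becomes
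\begin{equation}\label{G}
\rho'=G(\rho):=-\frac1R\,\bfn_\rho\cdot(\nabla p)^\rho=-\frac\gamma R\Lambda_\rho\kappa^\rho+F_0(\rho),
\end{equation}
where
\[
F_0(\rho)=\frac1R\big(\Lambda_\rho P^\rho-\bfn_\rho\cdot(\nabla P)^\rho\big).
\]

\begin{lemma}\label{LF}
Near $0$ in $C^\ell(\Sp)$, the maps $\rho\mapsto\Lambda_\rho\in\mathcal L(C^\ell(\Sp),C^{\ell-1}(\Sp))$ and $\rho\mapsto F_0(\rho)\in C^{\ell-1}(\Sp)$ are smooth.
\end{lemma}

\begin{proof}
Choose a smooth $\zeta(r)$ that vanishes near $0$ and has $\zeta(R)=1$. Pull back the Laplacian by $x\mapsto(1+\zeta(r)\rho(\omega))x$. Together with the boundary trace, this gives a smooth family of operators $C^\ell(\overline\Omega)\to C^{\ell-2}(\overline\Omega)\times C^\ell(\Sp)$, where $\Omega=B(0,R)$. It is invertible at $\rho=0$. The inverses depend smoothly on $\rho$, and hence so does $\Lambda_\rho$.

We have $\sigma^\rho=1$. By \eqref{grad}, $(\nabla\sigma)^\rho\in C^{\ell-1}$ depends smoothly on $\rho$, since $h_{\rho,0}$ does so in $C^\ell$ near $S_0$. For $|x|>(K+R)/2$ and small $\eta\in C(\Sp)$ the kernel in \eqref{Psi} has no singularity, so $\Psi$ is a smooth function of $(\eta,x)$. By Theorem \ref{T1}, $\Psi^\rho$ and $(\nabla\Psi)^\rho$ are smooth functions of $\rho$ with values in $C^\ell$. The assertion about $F_0$ follows.
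\end{proof}

\section{The proof of Theorem \ref{T2}}

Now let $R=R_s$, $X=\dot C^{m+\alpha}(\Sp)$ and $X_0=\dot C^{m+3+\alpha}(\Sp)$, with rotation-invariant norms. The curvature $\kappa^\rho$ is a smooth second-order differential expression in $\rho$. By Lemma \ref{LF}, $G$ is therefore smooth near $0$ from $C^{m+3+\alpha}$ to $C^{m+\alpha}$. By elliptic regularity it takes smooth functions to smooth functions. Hence {\em $G$ is smooth from a ball about $0$ in $X_0$ to $X$.}

The map $G$ commutes with rotations. For small $a\in\R^3$ define $e(a)\in X_0$ by $\Omega_{e(a)}=B(a,R)$. Then $e$ is smooth, and
\begin{equation}\label{equil}
G(e(a))=0,\qquad e(0)=0,\qquad e'(0)a=a\cdot\omega/R.
\end{equation}

Let $\mathcal H_k$ be the space of spherical harmonics of degree $k$, and $\Pi_k$ the $L^2$ projection onto it. Let $\Lambda=R\Lambda_0$ be the Dirichlet--Neumann operator of the unit ball, which equals $k$ on $\mathcal H_k$. The linearization of $\kappa^\rho$ at $0$ is $-(\Delta_\omega+2)/(2R)$, and $\Lambda_\rho$ annihilates constants. So
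\begin{equation}\label{L}
L:=G'(0)=\frac{\gamma}{2R^3}\Lambda(\Delta_\omega+2)+F_0'(0).
\end{equation}

\begin{lemma}\label{Leig}
There are numbers $b_0>b_1>b_2>\cdots>0$, independent of $\gamma$, such that $L$ acts on $\mathcal H_k$ as multiplication by
\[
\lambda_k=\mu U'(R)(b_1-b_k)-\frac{\gamma}{2R^3}k(k-1)(k+2).
\]
\end{lemma}

\begin{proof}
Let $u_k$ solve
\[
u_k''+\frac2ru_k'=\Big(1+\frac{k(k+1)}{r^2}\Big)u_k,\qquad u_k(K)=0,\quad u_k(R)=1.
\]
Integrating $(r^{k+2}u_k'-kr^{k+1}u_k)'=r^{k+2}u_k$ shows that
\begin{align*}
b_k&:=u_k'(R)-\frac kR-\frac{\ts}{\hs}\Big(\frac KR\Big)^{k+2}u_k'(K)\\
&\phantom{:}=\Big(1-\frac{\ts}{\hs}\Big)\Big(\frac KR\Big)^{k+2}u_k'(K)+\int_K^R\Big(\frac rR\Big)^{k+2}u_k\,dr.
\end{align*}
By the maximum principle $0<u_{k+1}\leqslant u_k$ on $(K,R]$, and hence $0\leqslant u_{k+1}'(K)\leqslant u_k'(K)$. Since $\ts<\hs$, the $b_k$ are positive and strictly decreasing.

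To compute $F_0'(0)$ we may take $\gamma=0$, so that $G=F_0$. Let $\rho=\varepsilon Y$ with $Y\in\mathcal H_k$. By the constructions of Section 2, the terms of \eqref{pressure} are $C^2$ in $(\varepsilon,x)$ near the outer boundary and up to it. Denote derivatives in $\varepsilon$ at $0$ by the subscript $1$. Differentiating \eqref{IFT} gives $\varphi_1=RU'(R)u_k(r)Y$. By Lemmas \ref{LZ} and \ref{LE} and by \eqref{Psi},
\[
\sigma_1=-\varphi_1,\qquad \eta_1=\frac{RU'(R)u_k'(K)}{K\hs}\,Y,\qquad \Psi_1=\frac{K^{k+3}}{(2k+1)r^{k+1}}\,\eta_1\quad(r>K).
\]
The last formula is the single layer potential of a spherical harmonic.

The stationary pressure satisfies $p_s'(R)=0$, and so $p_s''(R)=-g(1)$. Differentiating $p^\rho=0$ and \eqref{G} therefore gives
\[
p_1=0,\qquad R\,F_0'(0)Y=-\partial_rp_1+g(1)RY\qquad\mbox{on }S_0.
\]
By \eqref{pressure}, the harmonic function $q_1$ is a multiple of $Y$ on $S_0$. It is thus a multiple of $r^kY$, and $(\partial_r-k/R)q_1=0$ on $S_0$. Hence, on $S_0$,
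\[
\partial_rp_1=\Big(\partial_r-\frac kR\Big)p_1=\Big(\partial_r-\frac kR\Big)(\mu\varphi_1+\mu\ts\Psi_1)=\mu RU'(R)\,b_kY.
\]
So $F_0'(0)=g(1)-\mu U'(R)b_k$ on $\mathcal H_k$. By \eqref{equil}, $F_0'(0)$ vanishes on $\mathcal H_1$, which means that $g(1)=\mu U'(R)b_1$. Now use \eqref{L}.
\end{proof}

Thus $\lambda_0<0$, $\lambda_1=0$ and $\lambda_k\to-\infty$. Define
\[
\gamma^*=\max_{k\geqslant2}\frac{2R^3\mu U'(R)(b_1-b_k)}{k(k-1)(k+2)}.
\]
The maximum exists and is positive, because the terms are positive and tend to $0$. If $\gamma>\gamma^*$, then $\sup_{k\neq1}\lambda_k<0$. If $0<\gamma<\gamma^*$, then some $\lambda_k$ is positive.

We use three standard results on parabolic equations.
\begin{enumerate}
\item[(P1)] For non-integer $\ell>0$, the operator $\Lambda\Delta_\omega$ with domain $\dot C^{\ell+3}(\Sp)$ generates a strongly continuous analytic semigroup on $\dot C^\ell(\Sp)$. This is the generation theorem for the Hele-Shaw flow with surface tension \cite{ES}. (The case $0<\ell<1$ implies the others, by conjugation with the isomorphisms $1+\Lambda:\dot C^{\ell+1}\to\dot C^\ell$.)
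\item[(P2)] Let $\mathcal B$ generate a strongly continuous analytic semigroup on $V$, with domain $V_1$. For $0<\theta<1$ let $V_\theta$ be the continuous interpolation space between $V$ and $V_1$, and let $V_{1+\theta}=\{v\in V_1:\mathcal Bv\in V_\theta\}$. For $w\in C([0,T],V_\theta)$ and $v_0\in V_{1+\theta}$, the problem $v'=\mathcal Bv+w$, $v(0)=v_0$, has a unique solution in $C([0,T],V_{1+\theta})\cap C^1([0,T],V_\theta)$, and it depends boundedly on the data \cite{DG}; see also \cite[Chapter 4]{Lu}.
\item[(P3)] Let $G$ be smooth near $0$ from $X_0$ to $X$, with $G(0)=0$ and $G'(0)$ sectorial in $X$ with domain $X_0$. Suppose that the part of the spectrum of $G'(0)$ in the open right half-plane is nonempty and has positive distance from the imaginary axis. Then $0$ is an unstable equilibrium of $\rho'=G(\rho)$ in $X_0$ \cite[Theorem 9.1.3]{Lu}.
\end{enumerate}

\begin{lemma}\label{Lmax}
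The operator $L$, with domain $X_0$, generates an analytic semigroup on $X$, and its spectrum is $\{\lambda_k:k\geqslant0\}$. There is $C_0$ such that, for $0<T\leqslant1$, $w\in C([0,T],X)$ and $v(0)\in X_0$, the equation $v'=Lv+w$ has a unique solution in $C([0,T],X_0)\cap C^1([0,T],X)$, and
\begin{equation}\label{max}
\sup\|v\|_{X_0}\leqslant C_0\big(\|v(0)\|_{X_0}+\sup\|w\|_X\big).
\end{equation}
\end{lemma}

\begin{proof}
Finite sums of spherical harmonics are dense in each $\dot C^\ell$. So by Lemmas \ref{LF} and \ref{Leig}, $F_0'(0)$ is bounded from $\dot C^{\ell+1}$ to $\dot C^\ell$ for non-integer $\ell>1$, and $\Pi_kL=\lambda_k\Pi_k$. By \eqref{L}, $L$ is a lower-order perturbation of a positive multiple of $\Lambda\Delta_\omega$. By (P1) it generates an analytic semigroup on $\dot C^\ell$, with domain $\dot C^{\ell+3}$, for these $\ell$. Apply (P2) with $V=\dot C^{m-1+\alpha}$ and $\theta=1/3$, for which $V_\theta=X$ and $V_{1+\theta}=X_0$. This gives \eqref{max}. The resolvent is compact, so the spectrum consists of eigenvalues, and $\Pi_kL=\lambda_k\Pi_k$ identifies them.
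\end{proof}

In the next two lemmas let $\gamma>\gamma^*$, and fix $0<\beta<\beta'<\min\{1,-\sup_{k\neq1}\lambda_k\}$. Define Banach spaces
\begin{align*}
\mathbb E&=\big\{w\in C([0,\infty),X):\ \sup e^{\beta t}\|w\|_X<\infty\big\},\\
\mathbb E_0&=\big\{v\in C([0,\infty),X_0)\cap C^1([0,\infty),X):\ \sup e^{\beta t}(\|v\|_{X_0}+\|v'\|_X)<\infty\big\}.
\end{align*}

\begin{lemma}\label{Liso}
The map $(a,v)\mapsto(v'-Lv,\ e'(0)a+v(0))$ is an isomorphism of $\R^3\times\mathbb E_0$ onto $\mathbb E\times X_0$.
\end{lemma}

\begin{proof}
Prescribe the image $(w,\rho_0)$, and split by $\Pi_1$. On $\mathcal H_1$ we must take $\Pi_1v(t)=-\int_t^\infty\Pi_1w$. Then $e'(0)a=\Pi_1(\rho_0-v(0))$ determines $a$, by \eqref{equil}.

On $\ker\Pi_1$ we have an initial value problem for $v^\perp=(1-\Pi_1)v$. By Lemma \ref{Lmax}, the semigroup is $O(e^{-\beta't})$ there, in the norm of $X$ and hence in that of $X_0$. Split Duhamel's integral over the intervals $[j,j+1]$ and apply \eqref{max} to each piece:
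\[
\|v^\perp(t)\|_{X_0}\leqslant Ce^{-\beta't}\|\rho_0\|_{X_0}+C\sum_{0\leqslant j\leqslant t}e^{-\beta'(t-j)}e^{-\beta j}\|w\|_{\mathbb E}.
\]
The right side is at most $Ce^{-\beta t}(\|\rho_0\|_{X_0}+\|w\|_{\mathbb E})$. The equation then bounds $v'$.
\end{proof}

\begin{lemma}\label{Lflow}
There are a ball $W$ about $0$ in $X_0$ and a smooth submersion $a:W\to\R^3$ such that, for $\rho_0\in W$, equation \eqref{G} has a unique solution $\rho\in C([0,\infty),X_0)\cap C^1([0,\infty),X)$ with $\rho(0)=\rho_0$. It is smooth on $(0,\infty)\times\Sp$, and
\begin{equation}\label{decay}
|a(\rho_0)|+e^{\beta t}\|\rho(t)-e(a(\rho_0))\|_{X_0}\leqslant C\|\rho_0\|_{X_0}.
\end{equation}
\end{lemma}

\begin{proof}
As in Section 2, we add parameters that serve only to prove smoothness. For $c\in\R$ and $A\in\mathfrak{so}(3)$ consider
\begin{equation}\label{par}
\rho'=(1+ce^{-t})\,G(\rho)+e^{-t}(A\omega)\cdot\nabla_\omega\rho,\qquad\rho(0)=\rho_0.
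\end{equation}
We seek $\rho=e(a)+v$ with $(a,v)\in\R^3\times\mathbb E_0$. By \eqref{equil},
\[
G(e(a)+v)=\Big(\int_0^1G'(e(a)+\tau v)\,d\tau\Big)v.
\]
Elements of $\mathbb E_0$ extend continuously to the compact interval $[0,\infty]$. So the bracket is a smooth function of small $(a,v)$ with values in $C([0,\infty],\mathcal L(X_0,X))$. Since also $\beta<1$, \eqref{par} is a smooth equation for $(a,v)$ with values in $\mathbb E\times X_0$. Its linearization at $0$ is the isomorphism of Lemma \ref{Liso}. The implicit function theorem gives a solution $\rho_{c,A}=e(a)+v$, with $(a,v)$ depending smoothly on small $(\rho_0,c,A)$.

For $c=0$ and $A=0$ this is a solution $\rho$ of \eqref{G}, and it defines $a(\rho_0)$. We have $(a,v)=0$ for $\rho_0=0$, which gives \eqref{decay}. For $\rho_0=e(z)$ we have $(a,v)=(z,0)$. Thus $a(e(z))=z$, and $a$ is a submersion if $W$ is small.

Shrink $W$ so that all these solutions stay in an open ball on which $\|G'-L\|\leqslant1/(2C_0)$. Suppose another solution agrees with $\rho$ at time $t_0$. On a short interval $[t_0,t_0+T]$ both lie in that ball, and their difference $y$ satisfies $\|y'-Ly\|_X\leqslant\|y\|_{X_0}/(2C_0)$. By \eqref{max}, $y=0$ on this interval. Uniqueness follows.

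Finally let $\vartheta(t)=1-e^{-t}$. Since $G$ commutes with rotations, the function $\hat\rho$ defined by $\hat\rho(t+c\vartheta(t))=\rho_{c,A}(t)\circ e^{-\vartheta(t)A}$ solves \eqref{G} with initial value $\rho_0$. By uniqueness $\hat\rho=\rho$, that is,
\[
\rho\big(t+c\vartheta(t),\,e^{\vartheta(t)A}\omega\big)=\rho_{c,A}(t,\omega).
\]
For fixed $t>0$ and $\omega$, the right side is smooth in $(c,A)$, and $\vartheta(t)>0$. Hence $\rho$ is smooth near $(t,\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $0<\gamma<\gamma^*$, then $L$ has a finite, nonzero number of positive eigenvalues. Instability follows from Lemma \ref{Lmax} and (P3).

Let $\gamma>\gamma^*$. Put $\mathcal W=\{\Omega_\rho:\rho\in W\}$, and let $\mathcal U$ be the union of the translates of $\mathcal W$; both sets are open in $\mathfrak M_0$. By Lemma \ref{Lflow} and translation invariance, each $\Omega_0\in\mathcal U$ gives a unique global solution. It is continuous in $\mathfrak M_0$ and smooth for $t>0$, and it converges to a ball $B(x_0(\Omega_0),R)$. Since $x_0(z+\Omega_\rho)=z+a(\rho)$, the map $x_0$ is continuous and commutes with translations. Define
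\[
\mathcal M_s=\{\Omega_\rho:\rho\in W,\ a(\rho)=0\},\qquad
\mathcal O=\{\Omega\in\mathcal U:\ \Omega-x_0(\Omega)\in\mathcal W\}.
\]
The set $\mathcal O$ is open and contains $\mathcal M_c$ and $\mathcal M_s$. As $a$ is a submersion with $a(0)=0$, $\mathcal M_s$ is a submanifold of codimension $3$ through $\Omega_s$.

Assertion (1) holds because $\mathcal O\subseteq\mathcal U$. For $\Omega_0\in\mathcal O$, the condition $x_0(\Omega_0)=0$ is equivalent to $\Omega_0\in\mathcal M_s$, which is (2). Next, $\Omega_0'=\Omega_0-x_0(\Omega_0)$ lies in $\mathcal M_s$, and any decomposition $\Omega_0=z+\Omega'$ with $\Omega'\in\mathcal M_s$ has $z=x_0(\Omega_0)$. This is (3). The exponential rate is \eqref{decay} applied to $\Omega_0'$.
\end{proof}

\end{document}
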